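# $L^p$ estimates for degenerate non-local Kolmogorov operators by interpolation of complex powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the maximal $L^p$ regularity theorem of Huang, Menozzi and Priola for degenerate non-local Kolmogorov operators. It covers all $1<p<\infty$, all orders $0<\alpha\le 2$ and all directions at once. It uses no kernel estimate and no harmonic analysis adapted to the operator. We interpolate an elementary $L^2$ bound for a large power of the resolvent with an $L^q$ bound for its imaginary powers. The noise may be any Lévy process whose exponent satisfies $\operatorname{Re}\psi(\eta)\ge\kappa|\eta|^\alpha$.

## 1. Introduction

### The theorem

Write $x=(x_1,\dots,x_n)\in\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}=\mathbb R^N$, and let $B:\mathbb R^{d_1}\to\mathbb R^N$ be the inclusion of the first factor. Let $A$ be an $N\times N$ matrix whose only non-zero blocks are $A_{k,k-1}$ for $2\le k\le n$. Assume that $A_{k,k-1}$ has rank $d_k$.

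Let $Z$ be a Lévy process in $\mathbb R^{d_1}$, with $\mathbb E e^{i\eta\cdot Z_t}=e^{-t\psi(\eta)}$. Assume that for some $\alpha\in(0,2]$ and $\kappa>0$,

$$\operatorname{Re}\psi(\eta)\ge\kappa|\eta|^\alpha\qquad(\eta\in\mathbb R^{d_1}).\tag{1}$$

Let $L$ be the generator of $Z$, acting in the variable $x_1$. Put

$$\mathcal L=L+Ax\cdot\nabla_x,\qquad \alpha_j=\frac{\alpha}{1+(j-1)\alpha},\qquad \Lambda_j=(-\Delta_{x_j})^{\alpha_j/2}.$$

**Theorem 1.** *Let $1<p<\infty$ and $1\le j\le n$. There is a constant $C$, depending only on $p,\alpha,\kappa,A$ and the dimensions, such that*

$$\|\Lambda_jv\|_{L^p(\mathbb R^N)}\le C\|\mathcal Lv\|_{L^p(\mathbb R^N)}\qquad(v\in C_c^\infty(\mathbb R^N)),\tag{2}$$

$$\|\Lambda_ju\|_{L^p(\mathbb R^{1+N})}\le C\|(\partial_s+\mathcal L)u\|_{L^p(\mathbb R^{1+N})}\qquad(u=u(s,x)\in C_c^\infty(\mathbb R^{1+N})).\tag{3}$$

Huang, Menozzi and Priola [HMP] treat the exponents

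$$\psi(\eta)=\int_{\mathbb S^{d_1-1}}|\sigma^*\eta\cdot\vartheta|^\alpha\,\mu(d\vartheta)\quad(\alpha<2),\qquad \psi(\eta)=\tfrac12|\sigma^*\eta|^2\quad(\alpha=2).$$

Their non-degeneracy assumptions (UE) on $\sigma$ and (ND) on $\mu$ give (1). Their operator $\Delta_{x_j}^{\alpha_j/2}$ is a constant multiple of $\Lambda_j$. So (2) contains their main result, Theorem 1.1. Estimate (3) contains their parabolic Theorem 2.4, with a constant independent of the time strip. The local case in their Appendix B is included.

### Earlier proofs

For $\alpha=2$ and $j=1$ the estimate is classical; see [RS, BCM, BCLP]. For $n=2$, Bouchut [B] showed how regularity in $x_1$ transfers to $x_2$.

The proof in [HMP] starts from an $L^2$ bound. It then estimates fractional derivatives of stable densities with singular spectral measure, and verifies Hörmander's kernel condition for a quasi-distance adapted to the drift. It concludes with the Coifman–Weiss theorem on spaces of homogeneous type.

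Independently, Chen and Zhang [CZ1] treated $n=2$, using an $L^\infty$–BMO bound for an adapted family of balls together with Bouchut's theorem. In [CZ2] they treated longer chains with $\alpha=2$ by the BMO method and indicated the non-local extension. Both papers allow time-dependent coefficients.

For $n=2$ and the fractional Laplacian, Auscher and Niebel [AN] recently obtained estimates on a whole scale of Sobolev spaces. They derive kernel bounds by a Littlewood–Paley decomposition and then apply the Coifman–Weiss theorem. For local diffusion see also [DY, H], and Niebel's proof of transfer estimates by kinetic trajectories and maximal functions [N].

### What is new

The main contribution is the proof. Write $\mathcal K=\partial_s+\mathcal L$. We study a regularised form of the analytic family $\Lambda_j^z(-\mathcal K)^{-z}$.

* On the line $\operatorname{Re}z=m$ it is bounded on $L^2$, **for every $m>0$**, by Plancherel and Cauchy–Schwarz.
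* On the line $\operatorname{Re}z=0$ it is bounded on every $L^q$, $1<q<\infty$, because each of its two factors is. Hypoellipticity plays no part here.

Taking $m$ large puts $z=1$ relatively close to the second line, so interpolation reaches every $p$.

This removes the density estimates, the adapted balls, the Hörmander or BMO condition and the separate treatment of the adjoint. No Littlewood–Paley decomposition or maximal function replaces them. Stability and symmetry of $Z$ are not needed either.

The proof of Theorem 1 is complete at the end of Section 4. Section 5 is a supplement: it extends the estimate to general drift matrices, a case left for further research in [HMP].

The ingredients have the following sources. Lemma 2 with $m=1$ is essentially the $L^2$ estimate of [HMP], and we prove it by the same use of Cauchy–Schwarz. Lemma 3 is the transference argument of Calderón [C] and Coifman–Weiss [CW]. Both lemmas are proved in full below. Lamberton [L] combined transference with interpolation to obtain maximal regularity for semigroups that are analytic on $L^2$. Interpolation of products of complex powers is familiar for Schrödinger operators [Sh, AB]. To my knowledge it has not previously been used to prove Theorem 1.

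### Results quoted

Besides Plancherel's theorem and basic facts on Lévy processes [A], we use two textbook theorems; see [G].

**Mikhlin's theorem.** Let $1<q<\infty$. Suppose that $|\xi|^{|\gamma|}|\partial^\gamma M(\xi)|\le K$ on $\mathbb R^d\setminus\{0\}$ for all $|\gamma|\le d$. Then the Fourier multiplier $M$ has norm at most $C_{d,q}K$ on $L^q(\mathbb R^d)$.

**Stein's interpolation theorem** [St]. Let $T_z$, $0\le\operatorname{Re}z\le m$, be bounded operators on $L^2$. Suppose that for $f,g\in L^2$ the function $\langle T_zf,g\rangle$ is bounded and continuous on the strip, and holomorphic inside it. Suppose that $\|T_z\|_{q\to q}\le K$ on $\operatorname{Re}z=0$ and $\|T_z\|_{2\to2}\le K$ on $\operatorname{Re}z=m$. Then for $0<\theta<1$ and $f\in L^2\cap L^p$,

$$\|T_{\theta m}f\|_p\le K\|f\|_p,\qquad\text{where }\ \frac1p=\frac{1-\theta}q+\frac\theta2 .$$

## 2. The semigroup

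Fix $j$. Write $\Lambda=\Lambda_j$, and let $\lambda(\xi)=|\xi_j|^{\alpha_j}$ be its symbol.

The Markov process with generator $\mathcal K$, started at $y=(s,x)\in\mathbb R^{1+N}$, and its semigroup are

$$Y_t(y)=\Big(s+t,\ e^{tA}x+\int_0^te^{(t-r)A}B\,dZ_r\Big),\qquad P_tf(y)=\mathbb Ef(Y_t(y)).$$

Since $\det e^{tA}=1$, each random map $y\mapsto Y_t(y)$ preserves Lebesgue measure. Hence $P_t$ is a contraction on every $L^q$.

Let $u\in C_c^\infty(\mathbb R^{1+N})$. Taylor's formula and the Lévy–Khintchine form of $L$ show that $\mathcal Ku\in L^1\cap L^\infty$. Itô's formula gives $P_tu-u=\int_0^tP_r\mathcal Ku\,dr$. So, with $R_a=\int_0^\infty e^{-at}P_t\,dt$,

$$R_a(a-\mathcal K)u=u\qquad(a>0).\tag{4}$$

Let $(\omega,\xi)$ be the Fourier variables dual to $(s,x)$. For continuous deterministic $\phi$ one has $\mathbb E\exp(i\int_0^t\phi\cdot dZ)=\exp(-\int_0^t\psi(\phi(r))\,dr)$. A change of variables therefore gives, for $f\in L^2$,

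$$\widehat{P_tf}(\omega,\xi)=e^{it\omega}\exp\Big(-\int_0^t\psi(B^*e^{-rA^*}\xi)\,dr\Big)\hat f(\omega,e^{-tA^*}\xi).\tag{5}$$

Define the dilations $\delta_t\xi=(t^{1/\alpha_1}\xi_1,\dots,t^{1/\alpha_n}\xi_n)$. Since $1/\alpha_k=1/\alpha+k-1$, we have $A^*\delta_t=t\,\delta_tA^*$. Thus

$$\delta_te^{rtA^*}=e^{rA^*}\delta_t,\qquad B^*\delta_t=t^{1/\alpha}B^*,\qquad \lambda(\delta_t\xi)=t\lambda(\xi).\tag{6}$$

It follows that, for some $c_0>0$,

$$\int_0^t|B^*e^{-rA^*}\xi|^\alpha dr=\int_0^1|B^*e^{-rA^*}\delta_t\xi|^\alpha dr\ge c_0|\delta_t\xi|^\alpha.\tag{7}$$

To see the inequality, note that $\zeta\mapsto\int_0^1|B^*e^{-rA^*}\zeta|^\alpha dr$ is continuous and homogeneous of degree $\alpha$. So it suffices to show that it vanishes only at $0$. If it vanishes at $\zeta$, then $\zeta_1=0$, and differentiating $B^*e^{-rA^*}\zeta=0$ at $r=0$ gives

$$0=B^*(A^*)^{k-1}\zeta=A_{2,1}^*\cdots A_{k,k-1}^*\zeta_k\qquad(2\le k\le n).$$

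Each factor is injective by the rank assumption, so $\zeta=0$.

Combining (1), (5) and (7), with $c=\kappa c_0$, we obtain

$$|\widehat{P_tf}(\omega,\xi)|\le e^{-c|\delta_t\xi|^\alpha}\,|\hat f(\omega,e^{-tA^*}\xi)|.\tag{8}$$

## 3. Two lemmas

**Lemma 2.** *For every $m>0$ and $f\in L^2(\mathbb R^{1+N})$, the function*

$$G(\omega,\xi)=\int_0^\infty(t\lambda(\xi))^m\,|\widehat{P_tf}(\omega,\xi)|\,\frac{dt}t$$

*satisfies $\|G\|_2\le C_m\|f\|_2$.*

*Proof.* Put $h(\zeta)=|\zeta|^{m\alpha_j}e^{-c|\zeta|^\alpha}$. By (6) and (8),

$$G(\omega,\xi)\le\int_0^\infty h(\delta_t\xi)\,|\hat f(\omega,e^{-tA^*}\xi)|\,\frac{dt}t.$$

Since $e^{A^*}$ is invertible, both $h(\zeta)$ and $h(e^{A^*}\zeta)$ are at most $C|\zeta|^{m\alpha_j}e^{-c'|\zeta|^\alpha}$ for some $c'>0$. For $\xi\ne0$, the function $\rho(t)=|\delta_t\xi|$ satisfies $t\rho'\ge\rho/\alpha$, because every exponent $1/\alpha_k$ is at least $1/\alpha$. Using $\rho$ as the variable of integration gives

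$$\int_0^\infty\big[h(\delta_t\xi)+h(e^{A^*}\delta_t\xi)\big]\frac{dt}t\le 2C\alpha\int_0^\infty\rho^{m\alpha_j}e^{-c'\rho^\alpha}\frac{d\rho}\rho=:K<\infty.\tag{9}$$

Apply Cauchy–Schwarz in $t$, and then substitute $\xi=e^{tA^*}\zeta$. The Jacobian is $1$, and $\delta_t\xi=e^{A^*}\delta_t\zeta$ by (6). Using (9) twice,

$$\begin{aligned}\|G\|_2^2&\le K\iint\!\int_0^\infty h(\delta_t\xi)\,|\hat f(\omega,e^{-tA^*}\xi)|^2\,\frac{dt}t\,d\xi\,d\omega\\&=K\iint|\hat f(\omega,\zeta)|^2\int_0^\infty h(e^{A^*}\delta_t\zeta)\,\frac{dt}t\,d\zeta\,d\omega\ \le\ K^2\|\hat f\|_2^2.\qquad\square\end{aligned}$$

For $w\in L^1(0,\infty)$, let $[w]_q$ denote the norm on $L^q(\mathbb R)$ of the one-dimensional convolution operator $\phi\mapsto\int_0^\infty w(t)\phi(\cdot+t)\,dt$.

**Lemma 3 (transference).** *For $1<q<\infty$, $w\in L^1(0,\infty)$ and $f\in L^q(\mathbb R^{1+N})$,*

$$\Big\|\int_0^\infty w(t)P_tf\,dt\Big\|_q\le[w]_q\|f\|_q.$$

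*Proof.* Both sides are continuous in $w\in L^1$ and $f\in L^q$. So we may assume that $w$ is supported in some $[0,t_0]$ and that $f\in C_c$. Put $F=\int w(t)P_tf\,dt$, and let $(\mathcal F_r)$ be the filtration of $Z$. By the Markov property,

$$F(Y_r(y))=\mathbb E\Big[\int_0^{t_0}w(t)f(Y_{r+t}(y))\,dt\ \Big|\ \mathcal F_r\Big].$$

Fix $H>0$. Apply Jensen's inequality, and then apply the definition of $[w]_q$ to each path $\phi(r)=f(Y_r(y))\mathbf 1_{[0,H+t_0]}(r)$. This gives

$$\mathbb E\int_0^H|F(Y_r(y))|^q\,dr\le[w]_q^q\ \mathbb E\int_0^{H+t_0}|f(Y_r(y))|^q\,dr.$$

Integrate in $y$. Since $Y_r$ preserves Lebesgue measure,

$$H\|F\|_q^q\le[w]_q^q\,(H+t_0)\|f\|_q^q.$$

Divide by $H$ and let $H\to\infty$. $\square$

## 4. Proof of Theorem 1

Let $p'$ be the conjugate exponent of $p$. Put $m=\max(p,p')$ and $\theta=1/m$, and define $q$ by

$$\frac1p=\frac{1-\theta}q+\frac\theta2.$$

Then $1<q<\infty$, because $\theta/2$ is smaller than both $1/p$ and $1/p'$.

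**The analytic family.** Fix $0<a<b$. Constants denoted by $C$ will not depend on $a$ or $b$. For $0\le\operatorname{Re}z\le m$ put

$$w_z(t)=z\,t^{z-1}(e^{-at}-e^{-bt}),\qquad T_z=\Lambda^z\int_0^\infty w_z(t)P_t\,dt.$$

In Fourier variables, for $f\in L^2$,

$$\widehat{T_zf}=z\int_0^\infty(t\lambda)^z\,(e^{-at}-e^{-bt})\,\widehat{P_tf}\ \frac{dt}t.\tag{10}$$

Throughout the strip, $|(t\lambda)^z|\le(t\lambda)^m+1$. So the integrand in (10) is dominated by

$$(t\lambda)^m|\widehat{P_tf}|+(e^{-at}-e^{-bt})|\widehat{P_tf}|.$$

The $dt/t$-integral of the first term is in $L^2$ by Lemma 2. That of the second is in $L^2$ by Minkowski's inequality, since $(e^{-at}-e^{-bt})/t$ is integrable. Hence $\|T_z\|_{2\to2}\le C_{a,b}|z|$. By dominated convergence, $\langle T_zf,g\rangle$ is continuous on the strip and holomorphic inside it, for all $f,g\in L^2$.

**The line $\operatorname{Re}z=m$.** Since $0\le e^{-at}-e^{-bt}\le1$, formula (10) and Lemma 2 give

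$$\|T_z\|_{2\to2}\le C|z|.\tag{11}$$

**The line $z=i\beta$, $\beta\in\mathbb R$.** The convolution operator defined by $w_z$ has the multiplier

$$M_z(\omega)=\int_0^\infty w_z(t)e^{i\omega t}\,dt=\Gamma(1+z)\big[(a-i\omega)^{-z}-(b-i\omega)^{-z}\big].$$

This is Euler's integral when $\operatorname{Re}z>0$, and it extends to $\operatorname{Re}z=0$ by continuity. We have $|\Gamma(1+i\beta)|\le1$. The numbers $a-i\omega$ and $b-i\omega$ lie in the right half-plane and have modulus at least $|\omega|$. Therefore

$$|M_{i\beta}(\omega)|+|\omega M_{i\beta}'(\omega)|\le2(1+|\beta|)e^{\pi|\beta|/2}.$$

Mikhlin's theorem on $\mathbb R$ gives $[w_{i\beta}]_q\le C(1+|\beta|)e^{\pi|\beta|/2}$.

The operator $\Lambda^{i\beta}$ acts only in $x_j$ and has symbol $|\xi_j|^{i\alpha_j\beta}$. Mikhlin's theorem on $\mathbb R^{d_j}$ and Fubini give $\|\Lambda^{i\beta}\|_{q\to q}\le C(1+|\beta|)^{d_j}$. By Lemma 3,

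$$\|T_{i\beta}\|_{q\to q}\le\|\Lambda^{i\beta}\|_{q\to q}\,[w_{i\beta}]_q\le Ce^{2|\beta|}.\tag{12}$$

**Interpolation.** On the strip, $|e^{z^2}|\le e^{m^2-(\operatorname{Im}z)^2}$. By (11) and (12), Stein's theorem applies to $e^{z^2}T_z$, with boundary bounds independent of $a$ and $b$. Since $\theta m=1$ and $T_1=\Lambda(R_a-R_b)$, we obtain

$$\|\Lambda(R_a-R_b)f\|_p\le C\|f\|_p\qquad(f\in L^2\cap L^p).\tag{13}$$

**Conclusion.** Let $u,g\in C_c^\infty(\mathbb R^{1+N})$ and take $f=(a-\mathcal K)u$. By (4) and (13),

$$|\langle u-R_bf,\Lambda g\rangle|\le C\|(a-\mathcal K)u\|_p\|g\|_{p'}.$$

Here $\Lambda g\in L^2$ and $\|R_bf\|_2\le\|f\|_2/b$. Let $b\to\infty$ and then $a\to0$. This gives $|\langle\Lambda u,g\rangle|\le C\|\mathcal Ku\|_p\|g\|_{p'}$, which proves (3).

Finally, as in [HMP], apply (3) to $u(s,x)=\chi(\varepsilon s)v(x)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\|\chi\|_p=1$. After cancelling $\varepsilon^{-1/p}$,

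$$\|\Lambda v\|_p\le C\big(\|\mathcal Lv\|_p+\varepsilon\|\chi'\|_p\|v\|_p\big).$$

Letting $\varepsilon\to0$ proves (2). $\blacksquare$

## 5. Supplement: general drift matrices

The same argument works without dilation invariance, at the cost of a lower-order term. For Brownian noise and $j=1$, the stationary estimate below is due to Bramanti, Cupini, Lanconelli and Priola [BCLP], who used singular integrals on non-doubling spaces. I know of no earlier proof in the non-local case.

**Theorem 4.** *Suppose that $A_{k,l}=0$ for $l<k-1$ and that $A_{k,k-1}$ has rank $d_k$. The blocks $A_{k,l}$ with $l\ge k$ may be arbitrary. Replace (1) by $\operatorname{Re}\psi(\eta)\ge\kappa|\eta|^\alpha-\kappa'$ for some $\kappa'\ge0$. Then for $1<p<\infty$, $1\le j\le n$, $u\in C_c^\infty(\mathbb R^{1+N})$ and $v\in C_c^\infty(\mathbb R^N)$,*

$$\|\Lambda_ju\|_p\le C\big(\|(\partial_s+\mathcal L)u\|_p+\|u\|_p\big),\qquad\|\Lambda_jv\|_p\le C\big(\|\mathcal Lv\|_p+\|v\|_p\big).$$

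*Proof.* Put $\tau=\operatorname{tr}A$ and fix $a=1+|\tau|$. The map $Y_t$ now has Jacobian $e^{t\tau}$. So $\|P_t\|_{q\to q}\le e^{-t\tau/q}$, and the right side of (5) gains a factor $e^{-t\tau}$. Identity (4) is unchanged. We adapt the two lemmas.

*Lemma 3.* Run its proof with $e^{r\tau/q}f(Y_r)$ and $e^{r\tau/q}F(Y_r)$ in place of $f(Y_r)$ and $F(Y_r)$. This gives the bound $[e^{-t\tau/q}w]_q$ whenever $e^{-t\tau/q}w\in L^1$. For $w=w_{i\beta}$, the extra factor only replaces $a,b$ by the positive numbers $a+\tau/q$ and $b+\tau/q$. Hence (12) still holds.

*Lemma 2, for $t\le1$.* The matrix $D_t=t\,\delta_tA^*\delta_t^{-1}$ has $(l,k)$ block $t^{1+l-k}A_{k,l}^*$. It is therefore a polynomial in $t$, and $\delta_te^{rtA^*}=e^{rD_t}\delta_t$. For every $t\in[0,1]$,

$$B^*D_t^{k-1}\zeta=A_{2,1}^*\cdots A_{k,k-1}^*\zeta_k+(\text{a linear function of }\zeta_1,\dots,\zeta_{k-1}).$$

By induction on $k$, the integral $\int_0^1|B^*e^{-rD_t}\zeta|^\alpha dr$ vanishes only for $\zeta=0$. By compactness it is bounded below by a positive constant for $t\in[0,1]$ and $|\zeta|=1$.

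So (8) holds for $0<t\le1$, up to a constant factor. The proof of Lemma 2 now applies to the integral over $(0,1]$, with $e^{D_t}$ in place of $e^{A^*}$. Indeed, the matrices $e^{\pm D_t}$ and the Jacobians $e^{t\tau}$ are bounded there.

*Lemma 2, for $t\ge1$.* Write $P_t=P_1P_{t-1}$. Then (8) at time $1$ gives

$$\|\lambda^m\widehat{P_tf}\|_2\le C\|P_{t-1}f\|_2\le Ce^{t|\tau|/2}\|f\|_2.$$

By Minkowski's inequality, Lemma 2 therefore holds with a factor $e^{-at}$ inserted in the integral defining $G$.

Since $0\le e^{-at}-e^{-bt}\le e^{-at}$, this weighted form suffices for the analyticity of $T_z$ and for (11). Thus (13) holds uniformly in $b>a$. Moreover $\|R_b\|_{2\to2}\le(b-|\tau|/2)^{-1}$. Letting $b\to\infty$ with $a$ fixed gives $\|\Lambda_ju\|_p\le C\|(a-\mathcal K)u\|_p$. The estimate for $v$ follows as before. $\blacksquare$
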